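# The elliptic cocenter and the trace Paley–Wiener theorem in every characteristic ℓ ≠ p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru and He proved that the elliptic cocenter of a reductive $p$-adic group is supported on the elements that are compact modulo the center. We show that, over any $\mathbb Z[1/p]$-algebra, it is supported in every neighbourhood of the smaller set of quasi-elliptic elements. For every prime $\ell\ne p$, we show that its annihilator among mod-$\ell$ virtual representations is exactly the span of the properly induced ones, and we determine the image of the trace map. The previously stated mod-$\ell$ trace Paley–Wiener theorem excludes primes dividing the order of the Weyl group, and we show that it can fail even then. The correct statement involves an explicit power of Frobenius, which is optimal for $\mathrm{GL}_n$.

## 1. Introduction

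### 1.1. Notation

Let $F$ be a nonarchimedean local field of any characteristic, with residue characteristic $p$ and uniformizer $\varpi$. Let $\mathbf G$ be a connected reductive $F$-group, $G=\mathbf G(F)$, and $W$ the relative Weyl group. We write $P=MN$ for standard parabolic subgroups.

For a commutative $\mathbb Z[1/p]$-algebra $\Bbbk$, let $H_\Bbbk=C_c^\infty(G,\Bbbk)$ and $\bar H_\Bbbk=H_\Bbbk/[H_\Bbbk,H_\Bbbk]$. The *elliptic cocenter* $\bar H^{\rm ell}_\Bbbk$ is the common kernel of the constant term maps $\bar r_M$ for $M\neq G$ (see §2). The *rigid cocenter* $\bar H^{\rm rig}_\Bbbk$ consists of the classes of functions supported on the open set $G^{\rm rig}$ of elements that are compact modulo the center.

Let $R$ be an algebraically closed field of characteristic $\ell>0$, $\ell\ne p$, with a fixed square root of $p$. Let $\mathfrak R(G)$ be the $R$-vector space with basis the irreducible smooth $R$-representations of $G$. Let $i_M$ and $r_M$ be normalized parabolic induction and restriction, and put $\mathfrak R_{\rm ind}=\sum_{M\ne G}i_M\mathfrak R(M)$. A linear form on $\mathfrak R(G)$ is *elliptic* if it kills $\mathfrak R_{\rm ind}$.

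Let $M^0$ be generated by the compact subgroups of $M$. Put
$$\Lambda_M=M/M^0,\qquad \Psi(M)=\operatorname{Hom}(\Lambda_M,R^\times),\qquad C_M=M/Z(M)M^0 .$$
Thus $\Lambda_M$ is a lattice, written additively, and $C_M$ is a finite quotient of it.

Following [BDK], a linear form $f$ on $\mathfrak R(G)$ is *good* if:

- for some compact open subgroup $K$, it kills every irreducible $\pi$ with $\pi^K=0$;
- for every $M$ and $\sigma\in\mathfrak R(M)$, there is a finite expansion
$$f(i_M(\sigma\psi))=\sum_{\lambda\in\Lambda_M}f_{M,\sigma}(\lambda)\,\psi(\lambda)\qquad(\psi\in\Psi(M)).$$

The $\lambda$ with some $f_{M,\sigma}(\lambda)\ne0$ are the *exponents* of $f$. A good form is *rigid* if each exponent has a positive multiple in the image of $Z(G)$. Good elliptic forms are rigid.

Let $\mathcal G$ be the space of good forms. It contains the space $\mathcal T=\mathcal T_G$ of *trace forms* $\operatorname{Tr}(h):\pi\mapsto\operatorname{tr}(h,\pi)$, for $h\in H_R$.

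### 1.2. Previous results

Over $\mathbb C$, all good forms are trace forms (Bernstein–Deligne–Kazhdan [BDK]), and the elliptic theory goes back to Kazhdan [K].

Ciubotaru and He [CH, Theorem 4.4] proved $\bar H^{\rm ell}\subset\bar H^{\rm rig}$ over $\mathbb Z[1/p]$, and over $R$ modulo the kernel of the trace map. Assuming $\ell\nmid|W|$, they state that $\mathcal T=\mathcal G$, together with elliptic and rigid versions [CH, 5.1, 5.9, 5.10]. Their method uses the $A$-operator of [BDK], which requires this assumption.

He [H3] has recently determined the *kernel* of the trace map for every $\ell\neq p$. For the *image*, the best result I know of is still that of [CH], as quoted in [H3, Theorem 1.4]. That statement needs a correction.

**Example 1.1.** Let $D$ be the quaternion division algebra over $F=\mathbb Q_5$, with normalized valuation $v$. Take $G=D^\times$ and $\ell=2$. Here $W=1$.

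Let $\chi$ be a character of $\mathbb F_{25}^\times$ of order $3$. Inflate it to $\mathcal O_D^\times$ and extend it to $F^\times\mathcal O_D^\times$ by $\chi(5)=1$. Since $\chi^5\ne\chi$, the induced two-dimensional representation $\rho$ of $G$ is irreducible. Put $\psi_x(g)=x^{v(g)}$. The central element $5$ acts on $\rho\psi_x$ by $x^2$, so in characteristic $2$ the $\rho\psi_x$ are pairwise non-isomorphic.

Define $f(\rho\psi_x)=x$, and $f=0$ on all other irreducible representations. This form is good. But the character of $\rho$ vanishes on elements of odd valuation, so every $\operatorname{tr}(h,\rho\psi_x)$ is a Laurent polynomial in $x^2$. Hence $f\notin\mathcal T$.

The step of [CH] that fails here is the reduction to semisimple groups in the proof of Theorem 5.9.

### 1.3. New results

Call $g\in G$ *quasi-elliptic* if the centralizer of its semisimple part $g_s$ in $\mathbf G(\bar F)$ lies in no Levi $F$-subgroup of a proper parabolic $F$-subgroup. The set $G^{\rm qe}$ of these elements is contained in $G^{\rm rig}$ (§2.3). For $\mathrm{GL}_n$ it consists of the matrices whose characteristic polynomial is a power of an irreducible polynomial.

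**Theorem A.** *Let $\Bbbk$ be any commutative $\mathbb Z[1/p]$-algebra and $O\subset G$ any open set containing $G^{\rm qe}$. Every class in $\bar H^{\rm ell}_\Bbbk$ is represented by a function supported in $O$.*

The case $O=G^{\rm rig}$, $\Bbbk=\mathbb Z[1/p]$ is the main theorem of [CH]. An optimality statement is given in §2.3.

A *family* is a set $\{i_M(\sigma\psi):\psi\in\Psi(M)\}$ with $\sigma$ irreducible.

**Theorem B.** *For every prime $\ell\ne p$:*

1. *An element of $\mathfrak R(G)$ lies in $\mathfrak R_{\rm ind}$ if and only if its character kills $\bar H_R^{\rm ell}$. In particular, it lies in $\mathfrak R_{\rm ind}$ if its character vanishes, as a distribution, on a neighbourhood of $G^{\rm qe}$.*
2. *For each $r$, the span $\mathfrak R(G)_{\le r}$ of the irreducible representations of depth at most $r$ is spanned by finitely many families.*
3. *Suppose $\ell\nmid |C_G|$, which always holds for semisimple $\mathbf G$. Then $\operatorname{Tr}(\bar H^{\rm ell}_R)$ is the space of all good elliptic forms, and $\operatorname{Tr}(\bar H_R^{\rm rig})$ is the space of all rigid forms.*

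Example 1.1 shows that the hypothesis in (3) cannot be dropped.

Define the Frobenius $\Phi$ on linear forms by $(\Phi f)(\pi)=f(\pi)^\ell$ for irreducible $\pi$. Let $a=a(G,\ell)\ge0$ be the least integer such that $\ell^a$ kills the $\ell$-primary part of $C_M$ for every standard Levi subgroup $M$.

A *periodic relation* is a finite identity of distributions on $G$,
$$\sum_j\operatorname{Ind}_{M_j}^G(\phi_j\Theta_{\sigma_j})=0. \tag{1}$$
Here $\Theta_{\sigma_j}$ is the character of an irreducible representation of $M_j$, and the function $\phi_j:\Lambda_{M_j}\to R$ factors through a finite quotient. Induction of distributions is recalled in §2.1. These relations are analogous to the Arthur–Campoli relations for real groups [A].

**Theorem C.** *For every prime $\ell\ne p$:*

1. *We have $\Phi^a\mathcal G\subset\mathcal T\subset\mathcal G$. In particular $\mathcal T=\mathcal G$ if $a=0$.*
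2. *A good form $f$ is a trace form if and only if $\sum_j\sum_\lambda\phi_j(\lambda)f_{M_j,\sigma_j}(\lambda)=0$ for every periodic relation (1).*
3. *For $G=\mathrm{GL}_n(F)$ we have $a=\lfloor\log_\ell n\rfloor$, and no smaller nonnegative exponent works in (1).*

Let $\mathbf M_{\rm sc}$ be the simply connected cover of the derived group of $\mathbf M$. Then $C_M$ is a subquotient of $H^1_{\rm fppf}(F,Z(\mathbf M_{\rm sc}))$, so it is killed by the order of $Z(\mathbf M_{\rm sc})$. This order divides that of the absolute Weyl group. Thus Theorem C recovers the statement of [CH] for split groups. It also gives $\mathcal T=\mathcal G$ in cases where $\ell$ divides $|W|$, such as $\mathrm{SL}_\ell$, $\mathrm{PGL}_\ell$, and $G_2$ with $\ell=3$.

Theorem A is proved by Harish-Chandra's method of descent, applied to coinvariants. For Theorems B and C we replace the $A$-operator by Brauer's $\ell$-th power map and the Artin–Rees lemma. As in [H3], commutative algebra is available because of the finiteness theorem of Dat–Helm–Kurinczuk–Moss [DHKM].

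## 2. The support of the elliptic cocenter

### 2.1. Constant terms

Normalize Haar measures so that open pro-$p$ subgroups have volume a power of $p$. The cocenter is the module of coinvariants of $H_\Bbbk$ under conjugation [H1, Proposition 1.1]. Hence locally constant class functions act on it by multiplication.

Let $K$ be an open pro-$p$ subgroup and $h\in H(G,K)$ a $K$-biinvariant function. For representatives $x,y$ of $P\backslash G/K$, put
$$h_{xy}(m)=c_y\int_Nh(x^{-1}mny)\,dn,\qquad c_y=\frac{\operatorname{vol}(K)}{\operatorname{vol}_P(P\cap yKy^{-1})}.$$
Let $K_x$ be the image of $P\cap xKx^{-1}$ in $M$, and let $K_M=\bigcap_xK_x$. Then $h_{xy}\in H(M,K_M)$. For right $K$-invariant $\varphi$ we have $\int_G\varphi=\sum_yc_y\int_M\int_N\varphi(mny)\,dn\,dm$. It follows that $h\mapsto(h_{xy})$ takes convolution to matrix multiplication. Define
$$\bar r_M(h)=\sum_x[h_{xx}]=\int_{P\backslash G}\Big[m\mapsto\int_Nh(x^{-1}mnx)\,dn\Big]\,dx. \tag{2}$$
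The integrand is a density on $P\backslash G$ with values in $\bar H_\Bbbk(M)$. So (2) is independent of $K$ and depends only on the class of $h$. This is the map of [CH, §2] up to the factor $\delta_P^{1/2}$, which does not affect its kernel.

Over $R$, the function $h$ acts on $(i_M\sigma)^K=\bigoplus_x\sigma^{K_x}$ by the matrix $(\sigma(\delta_P^{1/2}h_{xy}))$. This gives van Dijk's formula
$$\operatorname{tr}(h,i_M\sigma)=\operatorname{tr}(\delta_P^{1/2}\bar r_M(h),\sigma). \tag{3}$$
For an invariant distribution $\Theta$ on $M$, we put $\operatorname{Ind}_M^G(\Theta)(h)=\Theta(\delta_P^{1/2}\bar r_M(h))$.

### 2.2. Proof of Theorem A

**Lemma 2.1.** *Let $g\in G\setminus G^{\rm qe}$. There are a proper standard Levi subgroup $M$ and open, closed, conjugation-invariant sets $\Omega\subset M$ and $U\subset G$, with $g\in U$, such that:*

- *$1-\operatorname{Ad}(m)$ is invertible on $\mathfrak g/\mathfrak m$ for all $m\in\Omega$;*
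- *$(x,m)\mapsto xmx^{-1}$ is a homeomorphism $G\times^M\Omega\to U$.*

*Proof.* After conjugating $g$, the centralizer of $g_s$ lies in a proper standard Levi subgroup $\mathbf M$. In particular $g\in M$. Let $\mathbf T\subset\mathbf M$ be a maximal $F$-torus, with absolute Weyl groups $W'_M\subset W'$. We have $F$-morphisms
$$c_G:\mathbf G\to\mathbf T/W',\qquad c_M:\mathbf M\to\mathbf T/W'_M,\qquad \kappa:\mathbf T/W'_M\to\mathbf T/W'.$$
The first two are the adjoint quotients. They classify geometric conjugacy classes of semisimple parts.

Let $Y\subset\mathbf T/W'_M$ be the open subvariety of classes of those $t$ whose stabilizer $W'_t$ lies in $W'_M$. The map $\kappa$ is étale on $Y$. The centralizer of $t$ is generated by $\mathbf T$, lifts of $W'_t$, and the root groups with $\alpha(t)=1$. Also, $\alpha(t)=1$ implies $s_\alpha\in W_t'$. Hence $c_M(m)\in Y$ if and only if the centralizer of $m_s$ lies in $\mathbf M$. In that case $1-\operatorname{Ad}(m)$ is invertible on $\mathfrak g/\mathfrak m$. Therefore the conjugation map
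$$\gamma:\mathbf G\times^{\mathbf M}c_M^{-1}(Y)\to\mathbf G$$
is étale.

Étale maps are local homeomorphisms on $F$-points. Choose a compact open neighbourhood $O_M\subset Y(F)$ of $c_M(g)$ on which $\kappa$ is injective. Put $\Omega=c_M^{-1}(O_M)\subset M$ and $U=c_G^{-1}(\kappa O_M)\subset G$.

Let $u\in U$, and let $b\in O_M$ be the point above $c_G(u)$. The closed subscheme of $\gamma^{-1}(u)$ defined by $c_M=b$ is étale over $F$. It has a geometric point: we can conjugate $u$ to an element $m$ with $m_s\in\mathbf T$ of class $b$, and $m$ lies in $\mathbf M$ because it centralizes $m_s$.

This point is unique. Given two points $(x,m)$ and $(x',m')$, we can change representatives by $\mathbf M$ so that $m_s=m'_s$. Then $x^{-1}x'$ centralizes $m_s$ and so lies in $\mathbf M$.

The unique point is therefore $F$-rational. Since $(\mathbf G/\mathbf M)(F)=G/M$, the local homeomorphism $G\times^M\Omega\to U$ is bijective. ∎

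Take $M,\Omega,U$ as in the lemma. For $h\in H_\Bbbk$ and $x\in G$, define $h^x\in C_c^\infty(\Omega)$ by $h^x(m)=h(x^{-1}mx)$. The map $h\mapsto(h^x)_x$ identifies $C_c^\infty(U)$ with the compactly induced module $\operatorname{ind}_M^GC_c^\infty(\Omega)$. Since $G$ and $M$ are unimodular, Shapiro's lemma gives an isomorphism
$$J:C_c^\infty(U)_G\xrightarrow{\ \sim\ }C_c^\infty(\Omega)_M,\qquad J(h)=\int_{M\backslash G}[h^x]\,dx .$$
This holds over $\Bbbk$: take the $G\times M$-coinvariants of $C_c^\infty(G)\otimes C_c^\infty(\Omega)$ in the two possible orders.

For $m\in\Omega$, Harish-Chandra's lemma says that $n\mapsto m^{-1}n^{-1}mn$ is a homeomorphism of $N$ with constant Jacobian $j(m)=|\det(1-\operatorname{Ad}(m^{-1})\mid\mathfrak n)|$. Thus
$$\int_Nh(x^{-1}mnx)\,dn=j(m)\int_Nh^{nx}(m)\,dn .$$
The map $n\mapsto h^{nx}$ is locally constant and compactly supported, because $N$ embeds as a closed subset of $M\backslash G$. Integrating over $P\backslash G$ gives
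$$1_\Omega\cdot\bar r_M(h)=j\cdot J(1_Uh).$$
The class function $j$ is locally constant with values in $p^{\mathbb Z}$, so it is invertible. Hence $[1_Uh]=0$ whenever $[h]$ is elliptic.

Now let $[h]$ be elliptic. The compact set $\operatorname{supp}(h)\setminus O$ is disjoint from $G^{\rm qe}$, so it is covered by finitely many sets $U_i$ as in the lemma. Each $1_{U_i}$ kills $[h]$. Therefore $[h]=[h\prod_i(1-1_{U_i})]$, and the last function is supported in $O$. ∎

### 2.3. Two complements

*The inclusion $G^{\rm qe}\subset G^{\rm rig}$.* Let $s=g_s$ if $\operatorname{char}F=0$, and $s=g^{p^j}$ with $j$ large otherwise. Then $s$ lies in a maximal $F$-torus. Some power of $s$ equals $\mu(\varpi)s_0$, where $\mu$ is an $F$-cocharacter of this torus and $s_0$ is a compact element of it. Taking valuations shows that a character trivial on $s$ is orthogonal to $\mu$. So the image of $\mu$ lies in the Zariski closure of $\langle s\rangle$, and the centralizer of $g_s$ lies in the Levi subgroup $Z_{\mathbf G}(\mu)$. If $g\in G^{\rm qe}$, then $\mu$ is central, and so $g\in G^{\rm rig}$.

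*Optimality.* Suppose $\operatorname{char}F=0$, the derived group of $\mathbf G$ is simply connected, and $\Bbbk\ne0$. Let $O$ be an open and closed invariant set satisfying the conclusion of Theorem A. We claim $O\supset G^{\rm qe}$.

If $O$ missed an elliptic regular element $\gamma$, then $1_{\gamma K}$ for small $K$ would be an elliptic class with nonzero integral over $G\setminus O$. So $O$ contains all elliptic regular elements. For $g\in G^{\rm qe}$, the centralizer of $g_s$ is connected and contains a maximal torus that is elliptic in $\mathbf G$. Hence $g_s\in O$. Since $g_s$ is a limit of conjugates of $g$, also $g\in O$.

## 3. Newton components of trace forms

From now on the coefficients are $R$, and $H=H_R$.

The operator $\Phi$ is additive and bijective on the space of all linear forms. Since multiplicities are integers, $(\Phi f)(\pi)=f(\pi)^\ell$ for every representation $\pi$ of finite length. Hence $\Phi$ commutes with composition with $i_M$ and $r_M$. Considering eigenvalues gives
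$$\Phi\operatorname{Tr}(h)=\operatorname{Tr}(h^\ell),$$
where $h^\ell$ is the convolution power.

We use the basic theory of smooth $R$-representations from [V]. This includes admissibility, Schur's lemma, preservation of finite length by $i_M$ and $r_M$, and the geometric lemma. The last says that $r_Mi_L$ is filtered by the functors
$$i^M_{M\cap wLw^{-1}}\circ w\circ r^L_{L\cap w^{-1}Mw},$$
where $w$ runs over the minimal representatives of $W_M\backslash W/W_L$.

Let $\mathfrak a$ be the real cocharacter space of a maximal split torus, with a $W$-invariant inner product. Let $p_M$ be the orthogonal projection onto $\mathfrak a_M=\mathfrak a^{W_M}$, and regard $\Lambda_M$ as a lattice in $\mathfrak a_M$. For dominant $\nu\in\mathfrak a$, let $M_\nu$ be its centralizer. We call $\nu$ central if $M_\nu=G$.

The Newton decomposition $G=\bigsqcup_{\nu\text{ dominant}}G(\nu)$ of [H1] is a partition into open invariant sets. Let $\mathcal T_G(\nu)$ be the space of traces of functions supported on $G(\nu)$. We use the following known facts, for $G$ and its Levi subgroups.

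- **(N1)** Elements of $G(\nu)$ have image $p_G\nu$ in $\Lambda_G$. For central $\nu$, the set $G(\nu)$ consists of the elements of $G^{\rm rig}$ with image $\nu$ [H1, §§2, 6].
- **(N2)** If $mn\in P\cap G(\nu)$, then $m\in M(\mu)$ for some $\mu\in W\nu$ [CH, Lemma 3.3].
- **(N3)** Let $K=I_n$, $n\geq 1$, be a congruence subgroup of an Iwahori subgroup. The image of $H(G,K)$ in $\bar H$ is a sum over $\nu$ of finite-dimensional spaces of classes supported on $G(\nu)$ [H1, Theorem C].
- **(N4)** $\mathcal T_G(\nu)=\{u\circ r_{M_\nu}:u\in\mathcal T_{M_\nu}(\nu)\}$ [H2, Theorems A(2) and B].

Parts (a) and (b) below are contained in [H2] and [CH, §§3–4]. We include the short proof.

**Proposition 3.1.**

(a) *$\mathcal T_G(\nu)\circ i_M\subset\sum_\mu\mathcal T_M(\mu)$, where $\mu$ runs over the $M$-dominant elements of $W\nu$.*

(b) *$\mathcal T_G=\bigoplus_\nu\mathcal T_G(\nu)$. If $t=\sum t_\nu$ and $M=M_\nu$, then the $\nu$-component of $t\circ i_M$ is the unique $u\in\mathcal T_M(\nu)$ with $t_\nu=u\circ r_M$. In particular, elliptic trace forms have only central components.*

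(c) *$\Phi\mathcal T_G(\nu)\subset\mathcal T_G(\ell\nu)$. Equality holds if $\nu\in\Lambda_{M_\nu}$ has order prime to $\ell$ in $C_{M_\nu}$.*

*Proof.* Part (a) follows from (2), (3) and (N2).

(b) We use induction on the semisimple rank. Let $M=M_\nu$ and $u\in\mathcal T_M(\nu)$. By the geometric lemma,
$$u\circ r_M\circ i_M=u+\sum_{w\ne1}u\circ i^M_{wL_ww^{-1}}\circ w\circ r^M_{L_w},\qquad L_w=M\cap w^{-1}Mw .$$
By (a) and (N1), $u\circ i^M_{wL_ww^{-1}}\circ w\in\mathcal T_{L_w}(w^{-1}\nu)$. The vector $w^{-1}\nu$ is $M$-dominant by the minimality of $w$, and its centralizer in $M$ is $L_w$. By (N4), the term indexed by $w$ lies in $\mathcal T_M(w^{-1}\nu)$. Moreover $w^{-1}\nu\ne\nu$ for $w\neq1$.

So for noncentral $\nu$, the $\nu$-component of $u\circ r_M\circ i_M$ is $u$. By (a), the other summands of $t$ do not contribute to the $\nu$-component of $t\circ i_M$. This proves the description of $u$. It also shows that in a relation $\sum t_\nu=0$ all noncentral terms vanish. The central terms satisfy $t_\nu(\pi\psi)=\psi(\nu)t_\nu(\pi)$ for $\psi\in\Psi(G)$, so they vanish too.

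(c) By (N4) we may assume that $\nu$ is central. Every element of $G^{\rm rig}$ lies in an open subgroup that is compact modulo the center. Such a subgroup has arbitrarily small normal open pro-$p$ subgroups. Hence $C_c^\infty(G(\nu))$ is spanned by functions $e_{gK}=\operatorname{vol}(K)^{-1}1_{gK}$, where $g\in G(\nu)$ normalizes $K$. We have $e_{gK}^\ell=e_{g^\ell K}$, and $g^\ell K\subset G(\ell\nu)$ by (N1). This gives the inclusion.

If $\nu$ has order prime to $\ell$ in $C_G$, choose $k\ge1$ and $z\in Z(G)$ with image $(\ell^k-1)\nu$. Put
$$S\operatorname{Tr}(h)=\operatorname{Tr}(z^{-1}h^{\ell^k}),\quad\text{that is,}\quad (St)(\pi)=\omega_\pi(z)^{-1}t(\pi)^{\ell^k}, \tag{4}$$
where $\omega_\pi$ is the central character. The operator $S$ is injective and semilinear. It preserves each space $\mathcal T_G(\nu)\cap\operatorname{Tr}H(G,I_n)$, and these spaces are finite-dimensional by (N3) and (b). Since $R$ is perfect, $S$ is bijective on each of them.

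Therefore $\Phi^k\mathcal T_G(\nu)=\mathcal T_G(\ell^k\nu)$. For $t\in\mathcal T_G(\ell\nu)$ we get $\Phi^{k-1}t=\Phi^kt'$ with $t'\in\mathcal T_G(\nu)$. Thus $t=\Phi t'$. ∎

## 4. Frobenius and algebraic families

Let $\mathfrak Z$ be the center of the category of smooth $R$-representations of $G$. We need two further known results.

- **(D)** For each $r$ there is an idempotent $\epsilon_r\in\mathfrak Z$ acting by $1$ on irreducibles of depth at most $r$ and by $0$ on the others. The functors $i_M$ and $r_M$ preserve depth. A set of irreducibles has bounded depth if and only if its members have nonzero fixed vectors under a single compact open subgroup. See [V, II.5] and [D, Appendix].
- **(F)** If $V$ is a finitely generated smooth representation, the image of $\mathfrak Z$ in $\operatorname{End}_G(V)$ is a finitely generated $R$-algebra, and each $V^K$ is a finite module over it. Parabolic induction preserves finite generation. See [DHKM, Theorem 1.2 and Corollary 1.5].

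### 4.1. Nilpotence

The following lemma is a form of the fibrewise nilpotence criterion for $\tau$-sheaves of Böckle and Pink [BP].

**Lemma 4.1.** *Let $\mathcal Z$ be a finitely generated commutative $R$-algebra and $E$ a finite $\mathcal Z$-module. Let $\Phi:E\to E$ be additive with $\Phi(zx)=z^\ell\Phi(x)$. Let $E'$ be the set of $x\in E$ such that, for each maximal ideal $\mathfrak m$, some $\Phi^nx$ lies in $\mathfrak mE$. Then $\Phi^nE'=0$ for some $n$.*

*Proof.* The set $E'$ is a $\Phi$-stable submodule. The submodules $E_j=\mathcal Z\,\Phi^j(E')$ are $\Phi$-stable and decrease with $j$. Their supports therefore equal a fixed closed set $X$ for $j\ge j_0$. Suppose $X\ne\emptyset$, and let $L=E_{j_0}$ be generated by $d$ elements.

Let $x\in L$ and let $\mathfrak m$ be maximal. If $\Phi^nx\in\mathfrak mE$, then $\Phi^{n+k}x\in\mathfrak m^{\ell^k}E\cap L$. By Artin–Rees, this lies in $\mathfrak mL$ for large $k$. So $\Phi$ is nilpotent on the vector space $L/\mathfrak mL$, which has dimension at most $d$. Hence $\Phi^dL\subset\mathfrak mL$ for all $\mathfrak m$.

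Let $I=\sqrt{\operatorname{Ann}L}$. By generic freeness, there is $s\notin I$ such that $(L/IL)[1/s]$ is free over the reduced ring $(\mathcal Z/I)[1/s]$. By the Nullstellensatz, $\Phi^dL$ maps into $IL[1/s]$. The operator $\Phi$ extends to $L[1/s]$, so $\Phi^{d+k}L$ maps into $I^{\ell^k}L[1/s]$, which is zero for large $k$.

Thus the support of $E_{j_0+d+k}$ misses the nonempty set $X\cap\{s\ne0\}$. This is a contradiction. ∎

**Lemma 4.2.** *For each open pro-$p$ subgroup $K$ there is $n_K$ with the following property. If $h\in H(G,K)$ and $\operatorname{Tr}(h)$ is elliptic, then $[h^{\ell^n}]\in\bar H_R^{\rm ell}$ for all $n\ge n_K$.*

*Proof.* Fix $M\neq G$. Put $A'=H(M,K_M)$ and $E=A'/[A',A']$. By (F), $E$ is finite over the finitely generated center of $A'$. By Brauer's classical lemma, the $\ell$-th power induces an additive map $\Phi$ on $E$.

By (3), the element $y=\sum_xh_{xx}$ has trace zero on every simple $A'$-module. So in each finite-dimensional algebra $A'/\mathfrak mA'$, it is a sum of commutators and an element of the radical. Hence $[y]\in E'$. Lemma 4.1 gives $\Phi^n[y]=0$ for all $n$ beyond a bound independent of $h$.

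For a matrix $X$ over $A'$, we have $\operatorname{tr}(X^\ell)=\Phi(\operatorname{tr}X)$ in $E$. Indeed, the nonconstant index sequences in the expansion fall into cyclic orbits of size $\ell$. Since $h\mapsto(h_{xy})$ is multiplicative, $\bar r_M(h^{\ell^n})$ is the image of $\Phi^n[y]=0$. There are only finitely many $M$. ∎

### 4.2. The center acts by scalars on a family

**Lemma 4.3.** *Let $\sigma$ be an irreducible representation of $M$. Put $B_M=R[\Lambda_M]$ and $V=i_M(\sigma\otimes B_M)$, where $M$ acts on $B_M$ through $\Lambda_M$. Then $\mathfrak Z$ acts on $V$ through a homomorphism $\mathfrak Z\to B_M$, and $B_M$ is a finite $\mathfrak Z$-module.*

*Proof.* Elements of $\mathfrak Z$ commute with all $G$-endomorphisms, so they act $B_M$-linearly. Frobenius reciprocity gives
$$\operatorname{End}_{B_M[G]}(V)=\operatorname{Hom}_{B_M[M]}(r_MV,\sigma\otimes B_M).$$
The geometric lemma filters $r_MV$ by pieces $X_w$, with top quotient $X_1=\sigma\otimes B_M$.

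Choose $z$ in the split center of $M$ whose image $\nu\in\Lambda_M$ has stabilizer $W_M$. It acts on $X_1$ by $c[\nu]$ for some $c\in R^\times$. The Jacquet modules of $\sigma$ have finite length, so $X_w$ is killed by a product of operators $z-c'[p_M(w^{-1}\nu)]$ with $c'\in R^\times$.

For $w\ne1$, the vectors $w^{-1}\nu$ and $\nu$ are distinct and have the same length. Hence $p_M(w^{-1}\nu)\ne\nu$. Since $X_1$ is torsion-free over the domain $B_M$, there is no nonzero $B_M[M]$-map $X_w\to X_1$. By Schur's lemma, the endomorphism ring above is therefore $\operatorname{End}_{B_M[M]}(X_1)=B_M$.

The module $\sigma\otimes B_M\cong\operatorname{ind}_{M^0}^M\sigma$ is finitely generated, because $Z(M)M^0$ has finite index in $M$. By (F), $V^K$ is finite over $\mathfrak Z$. For small $K$, the module $V^K=\bigoplus_x\sigma^{K_x}\otimes B_M$ is free and nonzero over $B_M$. So $B_M$ is finite over $\mathfrak Z$. ∎

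### 4.3. Interpolation

Fix $r$. Choose $K=I_n$ so that all irreducibles of depth at most $r$ have nonzero $K$-fixed vectors. Put $A=\epsilon_rH(G,K)$, and let $\mathcal Z$ be the image of $\mathfrak Z$ in $A$. By (F), $\mathcal Z$ is finitely generated and $A$ is finite over it.

The simple $A$-modules correspond to the irreducibles of depth at most $r$, and $A$ acts by zero on all other irreducibles. Linear independence of characters of a finite-dimensional algebra gives:

**(I)** If $J\subset\mathcal Z$ is an ideal of finite codimension, then only finitely many simple $A$-modules are killed by $J$. The traces of an element of $A$ on these modules can be prescribed arbitrarily.

Given finitely many families $(M_j,\sigma_j)$ of depth at most $r$, define
$$B=\prod_jR[\Lambda_{M_j}],\qquad \tau:H\to B,\qquad \tau(h)=\big(\psi\mapsto\operatorname{tr}(h,i_{M_j}(\sigma_j\psi))\big)_j .$$
By Lemma 4.3, $B$ is a finite $\mathcal Z$-algebra and $\tau|_A$ is $\mathcal Z$-linear. Also $\tau(h^\ell)=\tau(h)^\ell$. An $R$-point $x$ of $B$ corresponds to a member $V_x$ of one of the families, and $\mathcal Z$ acts on $V_x$ through $x$.

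The next lemma replaces the $A$-operator.

**Lemma 4.4.** *Let $f$ be any linear form on $\mathfrak R(G)_{\le r}$ that kills all the $V_x$. Let $\Sigma$ be a finite set of irreducibles of depth at most $r$. There is $h\in A$ with $\tau(h)=0$ and $\operatorname{Tr}(h)=f$ on $\Sigma$.*

*Proof.* Choose an ideal $J\subset\mathcal Z$ of finite codimension that kills $\Sigma$. Enlarge $\Sigma$ to the set of all simple $A$-modules killed by $J$. By Artin–Rees there is $k$ with
$$J^kB\cap\tau(A)\subset J\tau(A)=\tau(JA).$$
Choose $n$ with $(\sqrt{JB})^{\ell^n}\subset J^kB$. By (I), choose $h_0\in A$ with $\operatorname{tr}(h_0,\pi)^{\ell^n}=f(\pi)$ for all $\pi\in\Sigma$.

If $x$ is a point of $B/JB$, then all constituents of $V_x$ lie in $\Sigma$. Therefore $\tau(h_0)(x)^{\ell^n}=f(V_x)=0$. It follows that $\tau(h_0)\in\sqrt{JB}$, and so $\tau(h_0^{\ell^n})\in J^kB\cap\tau(A)$.

Thus $\tau(h_0^{\ell^n})=\tau(h_1)$ for some $h_1\in JA$. Since $h_1$ acts by zero on the members of $\Sigma$, we can take $h=h_0^{\ell^n}-h_1$. ∎

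## 5. Proofs of Theorems B and C(1), (2)

We keep the notation of §4.3.

### 5.1. Proof of Theorem B(2)

We use induction on the semisimple rank. By (D),
$$\mathfrak R_{\rm ind}\cap\mathfrak R(G)_{\le r}=\sum_{M\ne G}i_M\mathfrak R(M)_{\le r}.$$
By the induction hypothesis, this space is spanned by finitely many properly induced families. Form $\tau$ from these families.

For $h\in A\cap\ker\tau$, the form $\operatorname{Tr}(h)$ is elliptic. By Proposition 3.1(b) and (N3), it lies in
$$\mathcal E=\bigoplus_{\nu\in\Lambda_G}\big(\mathcal T_G(\nu)\cap\operatorname{Tr}H(G,K)\big),$$
and each summand is finite-dimensional.

Let $\Gamma$ be the group of elements $\mu(\varpi)$, where $\mu$ runs over the central $F$-cocharacters of $\mathbf G$. It embeds in $\Lambda_G$ with finite index. Let $\Pi$ be the set of irreducibles of depth at most $r$ that are trivial on $\Gamma$. Translation by $\Gamma$ permutes the summands of $\mathcal E$ with finitely many orbits, and it does not change values on $\Pi$. So the restrictions of $\mathcal E$ to $\Pi$ form a space of finite dimension $d$.

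Suppose $\pi_1,\dots,\pi_m\in\Pi$ are linearly independent modulo $\mathfrak R_{\rm ind}$. Then there are elliptic forms $f_i$ with $f_i(\pi_j)=\delta_{ij}$. By Lemma 4.4, there are elements of $\mathcal E$ with the same values on the $\pi_j$. Hence $m\le d$.

So finitely many $\pi_j$ span $\Pi$ modulo $\mathfrak R_{\rm ind}$. Since $R^\times$ is divisible, every irreducible of depth at most $r$ is an unramified twist of a member of $\Pi$. Twisting preserves $\mathfrak R_{\rm ind}$. Adding the families $(G,\pi_j)$ completes the induction. ∎

### 5.2. Proof of Theorem B(1)

By (3), characters of elements of $\mathfrak R_{\rm ind}$ kill $\bar H_R^{\rm ell}$.

Conversely, let $\pi\in\mathfrak R(G)_{\le r}$ lie outside $\mathfrak R_{\rm ind}$. Choose an elliptic form $f$ with $f(\pi)\ne0$, and let $n=n_K$ be as in Lemma 4.2. The form $\Phi^{-n}f$ is elliptic. Apply Lemma 4.4 to it, with the properly induced families of §5.1. We obtain $h\in A$ with elliptic trace that agrees with $\Phi^{-n}f$ on the irreducibles occurring in $\pi$. Then $[h^{\ell^n}]\in\bar H_R^{\rm ell}$ and $\operatorname{tr}(h^{\ell^n},\pi)=f(\pi)\ne0$.

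The last assertion of B(1) follows from Theorem A. ∎

### 5.3. Proof of Theorem C(1)

Let $f$ be good. Choose $r$ so that $f$ kills all irreducibles of depth greater than $r$. By B(2), choose finitely many families spanning $\mathfrak R(G)_{\le r}$, and form $B$ and $\tau$ from them. The values of $f$ on these families define an element $b\in B$. For $h\in A$,
$$\Phi^nf=\operatorname{Tr}(h)\iff b^{\ell^n}=\tau(h). \tag{5}$$

*Step 1: some $\Phi^nf$ is a trace form.* The $\ell$-th power map acts on the finite $\mathcal Z$-module $E=B/\tau(A)$. Let $\mathfrak m\subset\mathcal Z$ be maximal. By (I), there is $h\in A$ whose trace agrees with $f$ on all simple modules killed by $\mathfrak m$. Then $b-\tau(h)$ vanishes at every point of $B/\mathfrak mB$. Hence $b^{\ell^n}-\tau(h^{\ell^n})\in\mathfrak mB$ for large $n$.

So the class of $b$ lies in the submodule $E'$ of Lemma 4.1. By that lemma and (5), $t=\Phi^nf\in\mathcal T$ for some $n$. We may take $n\ge a$.

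*Step 2: the Newton points of $t$.* Write $t=\sum t_\nu$. Suppose $t_\nu\ne0$, and put $M=M_\nu$. Write $t\circ i_M=\sum_\mu s_\mu$ with $s_\mu\in\mathcal T_M(\mu)$. By Proposition 3.1(b), $s_\nu\ne0$. For irreducible $\sigma$, (N1) gives
$$\sum_\mu s_\mu(\sigma)\,\psi(p_M\mu)=t(i_M(\sigma\psi))=\sum_{\lambda\in\Lambda_M}f_{M,\sigma}(\lambda)^{\ell^n}\psi(\ell^n\lambda).$$
The coefficient of $\psi(\nu)$ on the left is $\sum_{p_M\mu=\nu}s_\mu(\sigma)$. It is nonzero for some irreducible $\sigma$, because the decomposition of $\mathcal T_M$ is direct. Therefore
$$\nu=\ell^n\lambda\quad\text{for some exponent }\lambda\in\Lambda_{M_\nu}\text{ of }f. \tag{6}$$

*Step 3: extracting roots.* For $j\ge a$, the element $\ell^j\lambda$ has order prime to $\ell$ in $C_M$. It is dominant with centralizer $M$. Proposition 3.1(c) gives $\mathcal T_G(\nu)=\Phi^{n-a}\mathcal T_G(\ell^a\lambda)$. Summing over $\nu$, we get $\Phi^nf\in\Phi^{n-a}\mathcal T$. Since $\Phi$ is injective, $\Phi^af\in\mathcal T$. ∎

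### 5.4. Proof of Theorem C(2)

If $f=\operatorname{Tr}(h)$, then (3) gives
$$\sum_\lambda\phi(\lambda)f_{M,\sigma}(\lambda)=\operatorname{Ind}_M^G(\phi\Theta_\sigma)(h). \tag{7}$$
So trace forms satisfy all periodic relations.

Now let $f$ be good but not a trace form, and use the notation of §5.3. By (5), $b\notin\tau(A)$.

We first check that $\tau(H)=\tau(A)$. The smooth module $\epsilon_rH/\epsilon_rHe_KH$ has no nonzero $K$-fixed vectors, and its irreducible subquotients have depth at most $r$. By the choice of $K$, it is zero. Since $\tau(\epsilon_rh)=\tau(h)$ and $\tau(h_1e_Kh_2)=\tau(e_Kh_2h_1e_K)$, the claim follows.

By Krull's intersection theorem, $b\notin\tau(H)+\mathfrak m^kB$ for some maximal ideal $\mathfrak m\subset\mathcal Z$ and some $k$. Choose a linear form $\Delta$ on $B$ that kills this subspace but not $b$.

The algebra $B/\mathfrak m^kB$ is finite-dimensional. Hence $\Delta$ is a finite sum of forms $\Delta'$, each defined on one factor $R[\Lambda_{M_j}]$ and killing a power of the maximal ideal of one point $\psi$. For large $c$, this power contains
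$$([\lambda]-\psi(\lambda))^{\ell^c}=[\ell^c\lambda]-\psi(\ell^c\lambda)\qquad\text{for all }\lambda .$$
Thus $\Delta'([\lambda])=\phi(\lambda)\psi(\lambda)$, where $\phi$ is a function on $\Lambda_{M_j}/\ell^c\Lambda_{M_j}$.

Since $\Delta$ kills $\tau(H)$, formula (7) shows that the triples $(M_j,\sigma_j\psi,\phi)$ form a periodic relation. Its value on $f$ is $\Delta(b)\ne0$. ∎

### 5.5. Proof of Theorem B(3)

Traces of rigid classes are rigid forms, by Proposition 3.1(a) and (N1). Traces of elliptic classes are elliptic forms, by (3).

Let $f$ be a rigid form, and take $t=\Phi^nf=\sum t_\nu$ as in §5.3. By (6), each $\nu$ that occurs is central and equals $\ell^n\lambda$ with $\lambda\in\Lambda_G$. Since $\ell\nmid|C_G|$, Proposition 3.1(c) gives $t_\nu\in\Phi^n\mathcal T_G(\lambda)$. Thus $f=\sum_{\lambda\in\Lambda_G}f_\lambda$ with $f_\lambda\in\mathcal T_G(\lambda)$. So $f\in\operatorname{Tr}(\bar H_R^{\rm rig})$.

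Suppose that $f$ is also elliptic. Then each $f_\lambda$ is elliptic, by Proposition 3.1(a) and (b). Choose $K=I_m$ with $f_\lambda\in\operatorname{Tr}H(G,K)$, and let $S$ be the operator (4) attached to $\lambda$.

Since $S$ is bijective on $\mathcal T_G(\lambda)\cap\operatorname{Tr}H(G,K)$, we can write $f_\lambda=S^{j}\operatorname{Tr}(h)$ with $h\in H(G,K)$ and $j\ge n_K$. The second formula in (4) also holds for $\pi=i_M\sigma$ with $\sigma$ irreducible, so $\operatorname{Tr}(h)$ is elliptic. Now $f_\lambda$ is the trace of a central translate of $h^{\ell^{kj}}$. The class of this function is elliptic by Lemma 4.2. ∎

## 6. Proof of Theorem C(3)

Let $G=\mathrm{GL}_n(F)$. For $M=\prod\mathrm{GL}_{n_i}(F)$ we have $C_M=\prod\mathbb Z/n_i$, so $a=\lfloor\log_\ell n\rfloor$. Assume $a\ge1$ and put $k=\ell^a$. Since $\Phi\mathcal T\subset\mathcal T$, it suffices to find a good form $f$ with $\Phi^{a-1}f\notin\mathcal T$.

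*A representation of $\mathrm{GL}_k(F)$.* We use a classical construction of cuspidal representations, going back to Howe and Carayol. Let $\mathbb F_q$ be the residue field. Put $K_0=\mathrm{GL}_k(\mathcal O_F)$ and $K_j=1+\varpi^j\mathrm{Mat}_k(\mathcal O_F)$ for $j\ge1$. Choose $\beta\in\mathrm{Mat}_k(\mathbb F_q)$ with irreducible characteristic polynomial, and a nontrivial character $\eta:\mathbb F_q\to R^\times$. Let $e$ be the idempotent of the character
$$\chi(1+\varpi X)=\eta(\operatorname{tr}\beta\bar X)$$
of $K_1$, in the Hecke algebra $H'$ of $\mathrm{GL}_k(F)$.

The matrix $\beta$ preserves no proper nonzero subspace. So every $K_0$-conjugate of $\chi$ is nontrivial on $K_1\cap N$, for every proper standard parabolic subgroup with unipotent radical $N$. By the Iwasawa decomposition, $e$ kills all properly induced representations.

If $d$ is a nonscalar dominant diagonal matrix of powers of $\varpi$, then $d(K_1\cap N)d^{-1}\subset K_2$ for one such $N$. Hence $d$ intertwines no two $K_0$-conjugates of $\chi$. By the Cartan decomposition, $eH'e$ is supported on the stabilizer of $\chi$ in $F^\times K_0$. This stabilizer is cyclic modulo $F^\times K_1$, so $eH'e$ is commutative and finitely generated. There is therefore an irreducible $\rho$ with $\dim e\rho=1$.

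Grade $H'=\bigoplus_{j\in\mathbb Z/k}H'_j$ by the valuation of the determinant. Then $eH'_je=0$ for $j\neq0$. The sum $\rho=\sum_jH'_je\rho$ is direct. Indeed, if $\sum v_j=0$, applying $eH'_i$ for each $i$ gives $eH'v_j=0$ for all $j$, and irreducibility gives $v_j=0$. Consequently
$$\operatorname{tr}(h,\rho)=0\qquad\text{for }h\in H'_j,\ j\ne0. \tag{8}$$

*A good form on a Levi subgroup.* Let $M=\mathrm{GL}_k(F)\times\mathrm{GL}_{n-k}(F)$. Let $z=(\varpi^{\varepsilon}1_k,1)$, where $\varepsilon=\pm1$ is chosen so that the image $\nu\in\Lambda_M$ of $z$ is dominant. Then $M_\nu=M$. Let $e'$ be the idempotent of the first congruence subgroup of $\mathrm{GL}_{n-k}(\mathcal O_F)$. Put
$$t=\operatorname{Tr}\big(z\,(e\otimes e')\big)\in\mathcal T_M(\nu),\qquad u=\Phi^{-a}t .$$

Let $L\subset M$ be a standard Levi subgroup and $\sigma$ an irreducible representation of $L$. If $L$ does not contain the factor $\mathrm{GL}_k(F)$, then $t$ and $u$ kill $i_L^M(\sigma\psi)$. Otherwise put $x=\psi(\operatorname{diag}(\varpi^\varepsilon,1,\dots,1))$. Then $t(i_L^M(\sigma\psi))=cx^k$ with $c$ independent of $\psi$, and so $u(i_L^M(\sigma\psi))=c^{1/k}x$. Hence $u$ is good.

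On the family $(\rho\otimes1)\psi$, the form $\Phi^{a-1}u$ is a nonzero multiple of $x^{k/\ell}$. By (8), trace forms on this family involve only powers of $x$ divisible by $k$. Thus $\Phi^{a-1}u\notin\mathcal T_M$.

*Passing to $G$.* The form $f=u\circ r_M$ is good, by the geometric lemma and (D). Suppose that $s=\Phi^{a-1}f$ lies in $\mathcal T_G$. Then $s\circ i_M\in\mathcal T_M$, and
$$\Phi(s\circ i_M)=t\circ r_M\circ i_M .$$
The right side has $\nu$-component $t$, by Proposition 3.1(b). By Proposition 3.1(c), the $(\nu/\ell)$-component $s'$ of $s\circ i_M$ satisfies $\Phi s'=t$. Hence $\Phi^{a-1}u=s'\in\mathcal T_M$, a contradiction. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[A] J. Arthur, *A Paley–Wiener theorem for real reductive groups*, Acta Math. 150 (1983).

[BDK] J. Bernstein, P. Deligne, D. Kazhdan, *Trace Paley–Wiener theorem for reductive $p$-adic groups*, J. Analyse Math. 47 (1986).

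[BP] G. Böckle, R. Pink, *Cohomological theory of crystals over function fields*, EMS Tracts in Mathematics 9, 2009.

[CH] D. Ciubotaru, X. He, *Cocenters of $p$-adic groups, III: Elliptic and rigid cocenters*, Peking Math. J. 4 (2021); arXiv:1703.00378.

[D] J.-F. Dat, *Finitude pour les représentations lisses de groupes $p$-adiques*, J. Inst. Math. Jussieu 8 (2009).

[DHKM] J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, *Finiteness for Hecke algebras of $p$-adic groups*, J. Amer. Math. Soc. 37 (2024); arXiv:2203.04929.

[H1] X. He, *Cocenters of $p$-adic groups, I: Newton decomposition*, Forum Math. Pi 6 (2018); arXiv:1610.04791.

[H2] X. He, *Cocenter of $p$-adic groups, II: Induction map*, Adv. Math. 345 (2019); arXiv:1611.06825.

[H3] X. He, *Modular representations of reductive $p$-adic groups and the kernel of the trace map*, arXiv:2611.16847 (2026).

[K] D. Kazhdan, *Cuspidal geometry of $p$-adic groups*, J. Analyse Math. 47 (1986).

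[V] M.-F. Vignéras, *Représentations $\ell$-modulaires d'un groupe réductif $p$-adique avec $\ell\ne p$*, Progress in Mathematics 137, Birkhäuser, 1996.
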